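# A short construction of a hereditarily indecomposable tree-like continuum with a periodic point free homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Minc's theorem that a hereditarily indecomposable tree-like continuum need not have the fixed point property. Our example admits a homeomorphism with no periodic points at all.

## 1. Introduction

A *continuum* is a compact connected metric space with more than one point, and a *map* is a continuous function. Two sets *overlap* if they intersect and neither contains the other. A continuum is *hereditarily indecomposable* if no two of its subcontinua overlap. It is *tree-like* if it admits maps into trees with arbitrarily small fibers. Knaster [10, Problem 29] and Bellamy [2] asked whether these two properties together imply the fixed point property. P. Minc [14] showed that they do not. For each positive integer $j$, he found a hereditarily indecomposable tree-like continuum $X_j$ with a self-map $h_j$ having no periodic point of period at most $j$. We prove the following theorem, in which one example serves for every $j$.

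**Theorem 1.1.** *There is a hereditarily indecomposable tree-like continuum that admits a homeomorphism without periodic points.*

The first tree-like continuum without the fixed point property is due to Bellamy [1], who split the fixed endpoint of a Knaster continuum into many points. Explicit inverse limits of trees with fixed-point-free maps appear in [17] and [6]. Minc eliminated the periods up to a given bound in [12], and all periods in [13]. These continua contain arcs. In [14], he starts from the example of [12] and perturbs its map, by the method of [15], until the iterates become crooked. The perturbed map is used both as the bonding map of an inverse limit and as the source of the dynamics. Most of the work goes into estimating how stretching carries small crookedness to large scales.

The idea of the present proof is to build the space first, independently of the dynamics. We take a continuum $B$ of Bellamy's type and form an inverse limit $X$ of copies of $B$, with plain zigzags along arcs as bonding maps. Each zigzag excludes one of countably many kinds of overlap, so $X$ is hereditarily indecomposable. Maps defined on hereditarily indecomposable continua lift, approximately, through zigzags. Hence, for any $f:B\to B$, the composition of the projection $X\to B$ with $f$ lifts to a map $X\to X$, up to an error along arcs. Neither stretching nor crookedness of iterates is needed. We also construct $B$ directly, so no earlier example is assumed.

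Several ingredients come from earlier work. Lemma 2.3 adapts a theorem of Krasinkiewicz and Minc [8], in the form given by Oversteegen and Tymchatyn [18] and by Hoehn and Oversteegen [7, Section 4]. We include its proof. Theorem 2.4 is analogous to Lewis's theorem [11] that maps of chainable continua lift to the pseudo-arc. Its proof imposes countably many conditions one at a time, as in [5], and uses almost commuting diagrams, as in [16]. The continuum $B$ follows Bellamy's splitting idea, together with the idea from [12] of removing the other periodic points by divisibility of the degrees of the bonding maps. Proposition 3.1 uses a standard three-coloring argument (compare [9]). The final passage from a map to a homeomorphism is due to Fugate and Mohler [4].

Besides textbook topology, we use only the theorem of Case and Chamberlin [3]: *a one-dimensional continuum is tree-like if and only if each of its maps into a finite connected graph is null-homotopic.* We also use two elementary facts without further comment. A continuum that admits maps with arbitrarily small fibers into tree-like continua is tree-like; this applies in particular to inverse limits. If two compact subsets of an inverse limit overlap, then so do their projections to all sufficiently late factors.

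## 2. Lifting maps through folds

In this section we construct a continuum $B$ from any space $D$ satisfying conditions (D1)–(D3) below. Our aim is Theorem 2.4.

Let $C=\varprojlim\mathbb Z/n!\mathbb Z$ be the group of profinite integers. It is a torsion-free group homeomorphic to the Cantor set, and it contains $\mathbb Z$. For each $m\ge1$ the subgroup $mC$ is open, and $C/mC=\mathbb Z/m\mathbb Z$. In particular $mC\cap\mathbb Z=m\mathbb Z$, so
$$c\in C,\quad m\ge1,\quad mc\in\mathbb Z\quad\Longrightarrow\quad c\in\mathbb Z.\tag{1}$$

Let $D$ be a zero-dimensional metric compactification of $C\setminus\mathbb Z$ such that

- **(D1)** the inclusion of $C\setminus\mathbb Z$ in $C$ extends to a map $\pi:D\to C$;
- **(D2)** the operations $x\mapsto x+n$ for $n\in\mathbb Z$, and $x\mapsto-x$, extend to maps $D\to D$, which we write in the same way;
- **(D3)** $-x=x$ whenever $\pi(x)=0$.

By density, the extended operations obey the usual identities and commute with $\pi$. Also, $\pi$ is onto, and $\pi^{-1}(c)=\{c\}$ for $c\notin\mathbb Z$.

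Let $B$ be the quotient of $D\times\mathbb R$ in which
$$[x,t]=[y,s]\iff(y,s)=(\pm x+n,\ \pm t-n)\ \text{ for some }n\in\mathbb Z,\tag{2}$$
with the same sign in both places. It is the mapping torus of $x\mapsto x+1$ divided by an involution, so it is compact and metrizable. The sets $L_x=\{[x,t]:t\in\mathbb R\}$ are called *leaves*. They partition $B$, and $L_x=L_y$ exactly when $y=\pm x+n$ for some integer $n$.

For a positive integer $N$, put $D_N=\pi^{-1}(2NC)$. By (2), $B$ is also the quotient of $D_N\times[0,N]$ by the identifications
$$(x,0)\sim(-x,0),\qquad(x,N)\sim(-x-2N,N).\tag{3}$$
The second coordinate in this description defines a map $\beta_N:B\to[0,N]$. For all $x\in D_N$ and $t\in\mathbb R$ we have $\beta_N[x,t]=\operatorname{dist}(t,2N\mathbb Z)$.

Let $K$ be the space obtained in this way from $D=C$. It is the solenoid $\varprojlim\mathbb R/(2\cdot n!)\mathbb Z$ with each point identified with its negative. Thus $K$ is the Knaster continuum $\varprojlim[0,n!]$. Define $q:B\to K$ by $q[x,t]=[\pi(x),t]$. The coordinates of $q$ are the maps $\beta_{n!}$.

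The fiber of $q$ through $[x,t]$ is $\{[y,t]:\pi(y)=\pi(x)\}$. So the one-point fibers are dense in $B$, and every other fiber is one of the sets
$$F_t=\{[x,t]:\pi(x)=0\},\qquad t\ge0.$$
By (D3), different points of $\pi^{-1}(0)$ determine different leaves. Hence $q$ is one-to-one on each leaf.

**Proposition 2.1.** *The space $B$ is a continuum. If two subcontinua $M,M'$ of $B$ overlap, then $\beta_N(M)$ and $\beta_N(M')$ overlap for some $N$.*

*Proof.* Suppose a closed subset of $B$ is mapped onto $[0,N]$ by every $\beta_N$. Then $q$ maps it onto $K$, so it contains all one-point fibers and therefore equals $B$. In particular every leaf is dense, and $B$ is connected.

It also follows that, for a proper subcontinuum $M$, some interval $\beta_N(M)$ misses $N$ or $0$. Then only one of the two identifications (3) affects $M$. The first coordinate therefore maps $M$ continuously into the quotient of $D_N$ by the corresponding involution. That quotient is zero-dimensional, so this map is constant, and $M$ lies in a leaf.

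Overlapping subcontinua are proper, so they lie in a common leaf. Their images under $q$ therefore overlap, and so do their images under $\beta_{n!}$ for large $n$. ∎

For $\xi,\eta\in B$, let $\rho(\xi,\eta)$ be the minimum of $|t-s|$ over all representations $\xi=[x,t]$, $\eta=[x,s]$. Put $\rho(\xi,\eta)=\infty$ if the points lie in different leaves. By (2), the representation of $\xi$ may be prescribed, so $\rho$ satisfies the triangle inequality. For maps into $B$, write $\rho(g,g')=\sup_y\rho(g(y),g'(y))$.

The set $\{\rho\le r\}\subset B\times B$ is compact, since it is the image of $D\times[0,1]\times[-r,r]$ under $(x,t,s)\mapsto([x,t],[x,t+s])$. These sets shrink to the diagonal as $r\to0$. Consequently:

- **(R)** If maps $g_n:Y\to B$ satisfy $\rho(g_n,g_{n+1})\le2^{-n}$ for all $n\ge m$, where $m\ge 0$, then they converge uniformly to a map $g$ with $\rho(g_m,g)\le2$.

We now describe the bonding maps. Choose finitely many intervals $[a,b]\subset[0,N]$ with disjoint interiors, and in each of them choose points $a<a'<b'<b$. On each such interval, let $\gamma$ fix $a$ and $b$, interchange $a'$ and $b'$, and be linear on the three subintervals. Let $\gamma$ be the identity on the rest of $[0,N]$. We call $\gamma$ a *zigzag*. Since $\gamma$ fixes $0$ and $N$, the formula
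$$\varphi[x,t]=[x,\gamma(t)],\qquad x\in D_N,\ t\in[0,N],$$
defines a map of $B$ onto itself. We call it a *fold of order $N$*.

Extend $\gamma$ to a Lipschitz function on $\mathbb R$ by $\gamma(\pm t+2Nk)=\pm\gamma(t)+2Nk$ for $k\in\mathbb Z$. By (2), the formula for $\varphi$ then holds for all real $t$. Note that $D_{N'}\subset D_N$ when $N$ divides $N'$. So if $\Phi$ is a finite composition of folds whose orders divide $N'$, there is a Lipschitz function $\Gamma$ with $\Phi[x,t]=[x,\Gamma(t)]$ for all $x\in D_{N'}$ and $t\in\mathbb R$. This gives two properties of such compositions.

- **(F1)** $\Phi$ is Lipschitz with respect to $\rho$.
- **(F2)** For every $N$ there are $N'$ and a map $w:[0,N']\to\mathbb R$ with $\beta_N\Phi=w\beta_{N'}$.

For (F2), take $N'$ divisible by $N$ as well, and put $w(t)=\operatorname{dist}(\Gamma(t),2N\mathbb Z)$.

**Proposition 2.2.** *Let $w:[0,N]\to\mathbb R$ be a map, and let $P,Q\subset\mathbb R$ be disjoint nondegenerate compact intervals. There is a zigzag $\gamma$ such that no two intersecting intervals $J,J'\subset[0,N]$ satisfy*
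$$P\subset w\gamma(J)\setminus w\gamma(J')\quad\text{and}\quad Q\subset w\gamma(J')\setminus w\gamma(J).\tag{4}$$

*Proof.* Let $H$ be the convex hull of $P\cup Q$. Call $[a,b]$ a *crossing* if $w$ maps $\{a,b\}$ onto the two ends of $H$ and maps $(a,b)$ into the interior of $H$. The crossings have disjoint interiors, and by uniform continuity there are finitely many. In each crossing choose $a'$ near $a$ and $b'$ near $b$, so that one of $P,Q$ contains $w(a),w(a')$ and the other contains $w(b'),w(b)$. Let $\gamma$ be the resulting zigzag.

Suppose (4) holds. Then $w\gamma$ attains both ends of $H$ on the interval $J\cup J'$. It can attain them only outside the interiors of the crossings, where $\gamma$ is the identity. So $w$ attains both ends of $H$ on $J\cup J'$, and this interval contains a crossing $[a,b]$. The values of $w\gamma$ at $a,a',b',b$ lie alternately in $P$ and $Q$. By (4), these four points lie alternately in $J\setminus J'$ and $J'\setminus J$. This is impossible for intervals. ∎

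**Lemma 2.3.** *Let $Y$ be a hereditarily indecomposable continuum, $g:Y\to B$ a map, $\varphi$ a fold, and $\epsilon>0$. Then there is a map $g':Y\to B$ with $\rho(\varphi g',g)\le\epsilon$.*

*Proof.* Let $\varphi$ have order $N$ and zigzag $\gamma$, and put $u=\beta_Ng$. It suffices to find a map $v:Y\to[0,N]$ such that $|\gamma v-u|\le\epsilon$, and $v=u$ wherever $u\in\{0,N\}$. Indeed, write $g(y)=[x,u(y)]$ with $x\in D_N$, and set $g'(y)=[x,v(y)]$. By (3), this does not depend on the choice of $x$. The graph of $g'$ is a continuous image of the compact set $\{(y,x)\in Y\times D_N:g(y)=[x,u(y)]\}$, so $g'$ is continuous.

Put $v=u$ wherever $u$ is not interior to one of the intervals defining $\gamma$. Fix one such interval, with its points $a<a'<b'<b$. It remains to define $v$ on $W=u^{-1}[a,b]$ so that $v=u$ where $u\in\{a,b\}$. We may assume $\epsilon<\min(a'-a,\,b-b')$. Consider the following compact subsets of $W$:
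$$A=\{u\le a'-\epsilon\}\subset E=\{u\le b'\},\qquad A'=\{u\ge b'+\epsilon\}\subset E'=\{u\ge a'\}.$$
Let $S$ be the union of the components of $E$ that meet $A$, and let $S'$ be the union of the components of $E'$ that meet $A'$. A component of the first kind is not contained in $E'$, and one of the second kind is not contained in $E$. If two of them met, they would overlap. Hence $S\cap S'=\emptyset$.

The space of components of a compact metric space is compact, Hausdorff and zero-dimensional. So $S$ and $S'$ are compact, and they have arbitrarily small closed-open neighborhoods in $E$ and $E'$, respectively. Choose disjoint such neighborhoods $W_1\subset E$ and $W_3\subset E'$. Let $W_2$ be the closure of $W\setminus(W_1\cup W_3)$.

A point of $W_1$ with $u<b'$ is interior to $W_1$ relative to $W$. Thus $u=b'$ on $W_1\cap W_2$, and similarly $u=a'$ on $W_2\cap W_3$. Since $A\subset W_1$ and $A'\subset W_3$, we have $a'-\epsilon\le u\le b'+\epsilon$ on $W_2$. Let $\bar u(y)$ be the point of $[a',b']$ nearest to $u(y)$, and define
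$$v=\begin{cases}(\gamma|_{[a,a']})^{-1}\circ u&\text{on }W_1,\\ (\gamma|_{[a',b']})^{-1}\circ\bar u&\text{on }W_2,\\ (\gamma|_{[b',b]})^{-1}\circ u&\text{on }W_3.\end{cases}$$
Both applicable formulas give $a'$ on $W_1\cap W_2$, and both give $b'$ on $W_2\cap W_3$. So $v$ is continuous, and $|\gamma v-u|\le\epsilon$. Points with $u=a$ lie in $W_1$ and points with $u=b$ lie in $W_3$, so $v=u$ at these points. ∎

**Theorem 2.4.** *There is a hereditarily indecomposable continuum $X$, an inverse limit of copies of $B$ with projections $p_0,p_1,\dots$, which has the following property. For every map $f:B\to B$ there is a map $h:X\to X$ such that $p_0h(y)$ and $fp_0(y)$ lie in the same leaf for all $y\in X$.*

*Proof.* Consider the quadruples $(m,N,P,Q)$, where $m\ge0$ and $N\ge1$ are integers and $P,Q$ are disjoint nondegenerate compact intervals with rational ends. Arrange them in a sequence, indexed by $n\ge0$, in which each occurs infinitely often.

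We choose folds $\varphi_0,\varphi_1,\dots$ inductively. Write $\Phi_{m,n}=\varphi_m\circ\dots\circ\varphi_{n-1}$, with $\Phi_{n,n}$ the identity. Let $(m,N,P,Q)$ be the $n$-th quadruple. If $m>n$, let $\varphi_n$ be any fold. Otherwise use (F2) to write $\beta_N\Phi_{m,n}=w\beta_{N'}$. Take the zigzag $\gamma$ on $[0,N']$ given by Proposition 2.2 for $w,P,Q$, and let $\varphi_n$ be its fold.

Let $X$ be the inverse limit, so that $p_n=\varphi_np_{n+1}$. In the notation of step $n$, when $m\le n$, we have
$$\beta_Np_m=w\gamma\beta_{N'}p_{n+1}.\tag{5}$$

Suppose that subcontinua $M,M'$ of $X$ overlap. Then $p_m(M)$ and $p_m(M')$ overlap for some $m$. By Proposition 2.1, the intervals $I=\beta_Np_m(M)$ and $I'=\beta_Np_m(M')$ overlap for some $N$. Choose nondegenerate compact intervals $P\subset I\setminus I'$ and $Q\subset I'\setminus I$ with rational ends. The quadruple $(m,N,P,Q)$ was treated at some step $n\ge m$. By (5), the intersecting intervals $J=\beta_{N'}p_{n+1}(M)$ and $J'=\beta_{N'}p_{n+1}(M')$ satisfy (4), contrary to the choice of $\gamma$. So $X$ is hereditarily indecomposable.

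We can therefore apply Lemma 2.3 with $Y=X$. Put $g_0=fp_0$. Given $g_n:X\to B$, choose $g_{n+1}:X\to B$ with $\rho(\varphi_ng_{n+1},g_n)$ so small that, by (F1),
$$\rho(\Phi_{m,n+1}g_{n+1},\ \Phi_{m,n}g_n)\le2^{-n}\qquad\text{for all }m\le n.$$
By (R), the uniform limits $h_m=\lim_n\Phi_{m,n}g_n$ exist, and $\rho(h_0,fp_0)\le2$. Since $h_m=\varphi_mh_{m+1}$ for all $m$, the map $h=(h_0,h_1,\dots)$ takes $X$ into $X$ and has the required property. ∎

## 3. The main result

We now choose $D$ so that $B$ is tree-like and has a self-map with no periodic leaf. The map will be multiplication by $2$. The first proposition provides the labels used to split the point $0\in C$.

**Proposition 3.1.** *There are a zero-dimensional compact metric space $Z$, a map $\sigma:Z\to Z$ without periodic points, and a map $\theta:C\setminus\{0\}\to Z$ such that $\theta(-c)=\theta(c)$ and $\theta(2c)=\sigma\theta(c)$ for all $c\neq0$.*

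*Proof.* Fix $k\ge1$. We first construct a continuous coloring $\theta_k:C\setminus\{0\}\to\{0,1,2\}$ with
$$\theta_k(-c)=\theta_k(c)\ne\theta_k(2^kc).$$
If $c\ne0$, then $2^kc\ne\pm c$, because $C$ is torsion-free. So $c$ has a compact open neighborhood $U=-U$ with $U\cap2^kU=\emptyset$. Taking a countable subcover and successive differences, we partition $C\setminus\{0\}$ into such sets $U_1,U_2,\dots$.

Color these sets in order. Give $c\in U_i$ the least color not carried by a point $c'\in U_1\cup\dots\cup U_{i-1}$ with $c'=2^kc$ or $2^kc'=c$. There are at most two such points, so a color is available. Multiplication by $2^k$ is a homeomorphism of $C$ onto a closed-open subgroup. Hence, by induction, the color classes in each $U_i$ are symmetric and closed-open. The points $c$ and $2^kc$ are colored at different stages, so they receive different colors.

Let $Z$ be the space of all arrays $z=(z(k,i))_{k\ge1,\,i\ge0}$ with entries in $\{0,1,2\}$ such that $z(k,i+k)\ne z(k,i)$ for all $k$ and $i$. Put $(\sigma z)(k,i)=z(k,i+1)$. Then $\sigma^kz$ and $z$ differ in the $k$-th row, so $\sigma$ has no periodic points. Finally, put $\theta(c)(k,i)=\theta_k(2^ic)$. ∎

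Embed $C\setminus\mathbb Z$ in $C\times Z^{\mathbb Z}$ by $c\mapsto\bigl(c,(\theta(c+n))_{n\in\mathbb Z}\bigr)$. Let $D$ be the closure of the image, and let $\pi$ be the first coordinate. By continuity, every point $x=(c,(z_n))$ of $D$ satisfies
$$z_n=\theta(c+n)\quad\text{whenever }c+n\ne0.\tag{6}$$

Integer translations, negation and, by (1), doubling all map $C\setminus\mathbb Z$ into itself. They extend continuously to $D$ by the formulas
$$x+m=(c+m,(z_{n+m})),\qquad-x=(-c,(z_{-n})),\qquad2x=(2c,(z'_n)),$$
where $z'_{2n}=\sigma(z_n)$ and $z'_{2n+1}=\theta(2c+2n+1)$. The last expression is defined for all $c\in C$, because $2c+2n+1\notin2C$. Thus (D1) and (D2) hold. Condition (D3) follows from (6) and the evenness of $\theta$.

From now on, $B$ is the continuum associated with this $D$. The identities $2(x+n)=2x+2n$ and $2(-x)=-(2x)$ hold on $D$ by density. Hence
$$f[x,t]=[2x,2t]$$
defines a map $f:B\to B$, and $f(L_x)=L_{2x}$.

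**Proposition 3.2.** *For every leaf $L$ and every $k\ge1$, we have $f^k(L)\ne L$.*

*Proof.* Suppose $f^k(L)=L$. For every $x$ with $L=L_x$ we then have $2^kx=\pm x+n$ for some sign and some integer $n$. So $(2^k\mp1)\pi(x)=n$, and $\pi(x)\in\mathbb Z$ by (1). Translating by an integer, we may choose $x$ with $\pi(x)=0$. For this choice $n=0$, and (D3) gives $2^kx=x$. The coordinate $z_0$ of $x$ then satisfies $\sigma^k(z_0)=z_0$, which is impossible. ∎

**Proposition 3.3.** *The continuum $B$ is tree-like.*

*Proof.* By (6), points of $\pi^{-1}(n)$ differ only in the coordinate $z_{-n}$. So $\operatorname{diam}\pi^{-1}(n)\to0$ as $n\to\infty$. For $n=\lfloor t\rfloor$ we have $F_t=\{[x,t-n]:\pi(x)=n\}$. Since the quotient map is uniformly continuous on $D\times[0,1]$, it follows that
$$\operatorname{diam}F_t\to0\quad\text{as }t\to\infty.\tag{7}$$

For $r>0$, form $B_r$ from $B$ by collapsing each $F_t$ with $t\ge r$ to a point. This equivalence relation is closed, by (7) and the compactness of $\bigcup_{r\le t\le s}F_t\times F_t$ for each $s\ge r$. So $B_r$ is a continuum. By (7), the fibers of $B\to B_r$ are uniformly small when $r$ is large. It therefore suffices to show that each $B_r$ is tree-like.

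By (2) and (D3), the map $(x,t)\mapsto[x,t]$ is one-to-one on $\pi^{-1}(0)\times[0,\infty)$. Hence the image $\Delta$ of $\pi^{-1}(0)\times[0,r]$ in $B_r$ is the cone over $\pi^{-1}(0)$. It is contractible and one-dimensional. The map $q$ induces a surjection $q_r:B_r\to K$ whose nondegenerate fibers all lie in $\Delta$. In particular, $B_r\setminus\Delta$ is homeomorphic to an open subset of $K$. By the countable closed sum theorem, $\dim B_r=1$.

Let $u$ map $B_r$ into a finite connected graph. Its restriction to $\Delta$ is null-homotopic. By Borsuk's homotopy extension theorem, $u$ is homotopic to a map that is constant on $\Delta$. That map is constant on the fibers of $q_r$, so it factors continuously through $K$. Since $K$ is an inverse limit of arcs, every map from $K$ into the graph is null-homotopic. Thus $u$ is null-homotopic, and $B_r$ is tree-like by the theorem of Case and Chamberlin. ∎

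*Proof of Theorem 1.1.* Apply Theorem 2.4 to $B$ and $f$. We obtain a hereditarily indecomposable continuum $X$ and a map $h:X\to X$. By Proposition 3.3, $X$ is tree-like. If $p_0(y)$ lies in the leaf $L$, then by induction $p_0h^k(y)$ lies in the leaf $f^k(L)$. By Proposition 3.2, $h$ has no periodic points. Taking $X_j=X$ and $h_j=h$ for every $j$ already gives Minc's theorem.

To obtain a homeomorphism, let $\widetilde X$ be the inverse limit of copies of $X$ with bonding map $h$. The shift $(y_0,y_1,\dots)\mapsto(h(y_0),y_0,y_1,\dots)$ is a homeomorphism of $\widetilde X$. It has no periodic points, because the first coordinate of such a point would be periodic under $h$. In particular $\widetilde X$ has more than one point, so it is a tree-like continuum. It is hereditarily indecomposable, because overlapping subcontinua of $\widetilde X$ would have overlapping projections in $X$. ∎
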